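\documentclass[11pt]{article}
\usepackage[a4paper, margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{case}{Case}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bb}{\mathtt{bb}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\nE}{\overline{E}}

\title{A short proof of the bound on the balanced bipartite distance of $K_4$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balogh, Buczek, Grzesik, and Kuc proved that an $n$-vertex $K_4$-free graph always has a balanced bipartition with at most $\frac{n^2}{9}$ edges inside the parts.
We give a short proof of their theorem by a single averaging over triangles, with no computer assistance and no stability analysis.
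\end{abstract}

\section{Introduction}

Two conjectures of Erd\H{o}s~\cite{erdos} measure how closely a triangle-free graph on $n$ vertices must resemble a bipartite one.
According to the first, some $\lfloor n/2\rfloor$ vertices span at most $\frac{n^2}{50}$ edges.
According to the second, deleting $\frac{n^2}{25}$ edges is enough to destroy all odd cycles.
Razborov~\cite{razborov} obtained the first statement with $\frac{27n^2}{1024}$, and Balogh, Clemen, and Lidick\'y~\cite{maxcuts} obtained the second with $\frac{2n^2}{47}$.

A balanced bipartition with few edges inside the parts serves both purposes at once.
For triangle-free graphs, however, balance has a price: the following bound is attained by $K_{n/4,\,3n/4}$.

\begin{theorem}[Balogh, Clemen, and Lidick\'y \cite{10problems}]
For large even $n$, each $n$-vertex triangle-free graph has a balanced bipartition with at most $\frac{n^2}{16}$ edges inside the parts.
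\end{theorem}

When $K_4$ is forbidden instead, both questions of Erd\H{o}s have been answered, and the tripartite Tur\'an graph is extremal for each.

\begin{theorem}[Sudakov \cite{sudakov}]\label{thm:sudakov}
Each $n$-vertex $K_4$-free graph has a bipartition with at most $\frac{n^2}{9}$ edges inside the parts.
\end{theorem}

\begin{theorem}[Reiher \cite{reiher}]\label{thm:reiher}
In each $n$-vertex $K_4$-free graph, some $\lfloor n/2\rfloor$ vertices span at most $\frac{n^2}{18}$ edges.
\end{theorem}

It was conjectured in~\cite{10problems} that in this setting balance costs nothing.
This was known for regular graphs from the work of Liu and Ma~\cite{liu-ma} and was verified for tripartite graphs in~\cite{10problems}.
The general statement, which contains Theorems~\ref{thm:sudakov} and~\ref{thm:reiher}, was established recently.

\begin{theorem}[Balogh, Buczek, Grzesik, and Kuc \cite{bbgk}]\label{main}
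Each $n$-vertex $K_4$-free graph has a bipartition into parts of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ with at most $\frac{n^2}{9}$ edges inside the parts.
\end{theorem}

The proof in~\cite{bbgk}, which is the only one we know of, first treats graphs with two large independent sets and then graphs very close to the Tur\'an graph.
All other graphs are excluded by a semidefinite program in the flag algebra~\cite{flags} of vertex-colored graphs.

Here we prove Theorem~\ref{main} by hand, quoting only the theorems of Mantel and of Motzkin and Straus.
To an edge $xy$ we attach a balanced cut built from $N(x)\setminus N(y)$ and $N(y)\setminus N(x)$, and we average these cuts over the edges of a uniformly random triangle.
Double counting bounds the average in terms of degrees and codegrees alone.
What remains is an elementary inequality about a single edge.
Graphs close to the extremal example need no separate treatment.

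Several ingredients come from earlier work.
Cuts defined by the two neighborhoods of an edge go back to Erd\H{o}s, Faudree, Pach, and Spencer~\cite{efps}.
Sudakov~\cite{sudakov} used vertex neighborhoods to force many triangles, and then the three independent sets determined by a triangle.
From~\cite{bbgk} we take the use of blowups, the reduction to minimum degree $\frac{4n}{9}$, the Tur\'an bound on one half of a bipartition, and the idea of balancing an edge cut by splitting the common neighborhood.
The main new step is the averaging inequality in Lemma~\ref{lem:average}.

Section~\ref{sec:notation} fixes the notation, and Section~\ref{sec:simple} collects the basic properties of a counterexample.
The cuts are constructed in Section~\ref{sec:cuts} and averaged in Section~\ref{sec:average}.
Section~\ref{sec:degrees} deals with the terms caused by unequal degrees, and Section~\ref{sec:general} finishes the proof.

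\section{Notation}\label{sec:notation}

Let $G$ be a graph with vertex set $V$ of size $n$.
For $X\subseteq V$ and $x,y\in V$ put
\[
\mu(X):=\frac{|X|}{n},\qquad d_x:=\mu(N(x)),\qquad c_{xy}:=\mu(N(x)\cap N(y)).
\]
We write $a_+:=\max(a,0)$.
Integrals stand for normalized sums.
Thus $\int_X$ is a sum over $x\in X$ divided by $n$.
The symbols $\int_E$ and $\int_{\nE}$ are sums over ordered adjacent and non-adjacent pairs $(x,y)$, divided by $n^2$.
Finally, $\int_T$ is a sum over ordered triangles $(v_1,v_2,v_3)$, divided by $n^3$.
Let
\[
p:=\int_E1,\qquad t:=\int_T1=\int_Ec_{xy},\qquad \sigma^2:=\int_V(d_x-p)^2 .
\]
Then
\begin{equation}\label{variance}
\int_E(d_x-p)=\sigma^2\qquad\text{and}\qquad \int_E(d_x-d_y)^2+\int_{\nE}(d_x-d_y)^2=2\sigma^2 .
\end{equation}

For $f,g\colon V\to\mathbb R$ and $X\subseteq V$ let
\[
B(f,g):=\int_Ef(x)g(y),\qquad B(f):=B(f,f),\qquad B(X):=B(\one_X).
\]
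Mantel's theorem states that $B(X)\le\frac12\mu(X)^2$ if $X$ spans no triangle.
The Motzkin--Straus theorem~\cite{ms} states that $B(f)\le\frac23(\int_Vf)^2$ if $G$ is $K_4$-free and $f\ge0$.
In particular, $K_4$-free graphs have $p\le\frac23$.

\begin{definition}
The \emph{balanced bipartite distance} $\bb(G)$ is the least number of edges inside the parts of a bipartition of $V$ whose part sizes differ by at most one.
\end{definition}

\begin{definition}
A \emph{fractional cut} is a function $f\colon V\to[-1,1]$ with $\int_Vf=0$.
Its \emph{cost} is
\[
\sum_{\{x,y\}\in E(G)}\frac{1+f(x)f(y)}{2}=\frac{n^2}{4}\bigl(p+B(f)\bigr).
\]
The least cost of a fractional cut is denoted by $\bb^*(G)$.
\end{definition}

\section{Simple reductions}\label{sec:simple}

\subsection{Rounding}

Pipage rounding~\cite{pipage} removes all questions of divisibility.

\begin{lemma}\label{lem:round}
Every graph $G$ satisfies $\bb(G)\le\bb^*(G)$.
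\end{lemma}

\begin{proof}
Take a fractional cut $f$ of least cost.
Suppose that $f(x),f(y)\in(-1,1)$ for two distinct vertices, and replace these values by $f(x)+\varepsilon$ and $f(y)-\varepsilon$.
The cost is concave in $\varepsilon$, so we can make one of the two values equal to $\pm1$ without increasing it.
After repeating this step, at most one value differs from $\pm1$, and such a value must be $0$.
The cost is affine in this value, so we can change it to $1$ or $-1$ at no loss.
The signs of $f$ now give the required bipartition.
\end{proof}

\subsection{Minimum degree}

\begin{definition}
A $K_4$-free graph is \emph{critical} if $d_x\ge\frac49$ for every vertex $x$, and
\begin{equation}\label{critical}
p+B(f)>\tfrac49\qquad\text{for every fractional cut }f.
\end{equation}
For a critical graph we put $\kappa:=p-\frac49>0$ and $s:=\max(p,\frac59)\in[\frac59,\frac23]$.
\end{definition}

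\begin{lemma}\label{lem:critical}
If Theorem~\ref{main} is false, then a critical graph exists.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:round}, some $K_4$-free graph $H$ has $\bb^*(H)>|V(H)|^2/9$.
Replace each vertex of $H$ by $k$ non-adjacent copies.
The resulting blowup is $K_4$-free, and averaging a fractional cut over the copies of each vertex shows that its value of $\bb^*$ is at least $k^2\bb^*(H)$.
Taking $k$ large, we see that there is a $K_4$-free graph $G$ with $\bb^*(G)>n(n+1)/9$, where $n=|V(G)|$.

Choose such a graph with $n$ minimal.
It satisfies \eqref{critical}.
For any vertex $x$, extending a fractional cut of $G-x$ by $f(x)=0$ gives
\[
\frac{n(n+1)}{9}<\bb^*(G)\le\frac{(n-1)n}{9}+\frac{|N(x)|}{2},
\]
so $d_x>\frac49$.
\end{proof}

\subsection{Triangles and large sets}

\begin{lemma}\label{lem:triangles}
A critical graph satisfies $t\ge\frac p3-\frac5{81}>0$.
\end{lemma}

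\begin{proof}
For a vertex $v$, the function $f=\one_{N(v)}-d_v$ has mean zero, and $f^2\le d_v^2+\frac19$ because $d_v\ge\frac49$.
Applying \eqref{critical} to a multiple of $f$, we get
\[
B(N(v))-2d_v\int_{N(v)}d_x+pd_v^2=B(f)\ge-\kappa\bigl(d_v^2+\tfrac19\bigr).
\]
Averaging over $v$ yields $t\ge2\int_Ed_xd_y-(p+\kappa)(p^2+\sigma^2)-\frac\kappa9$.
By \eqref{variance},
\[
\int_Ed_xd_y\ge\int_Vd_x^3-\sigma^2=p^3+\int_V(d_x+2p-1)(d_x-p)^2\ge p^3+\bigl(2p-\tfrac59\bigr)\sigma^2 .
\]
Hence
\[
t\ge\tfrac49p^2-\tfrac\kappa9+\bigl(2p-\tfrac23\bigr)\sigma^2\ge\tfrac49p^2-\tfrac\kappa9=\tfrac p3-\tfrac5{81}+\tfrac49\bigl(p-\tfrac12\bigr)^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sets}
In a critical graph, if $\frac49\le\mu(X)\le\frac59$, then $B(X)\ge\mu(X)\bigl(\mu(X)-\frac49\bigr)$.
\end{lemma}

\begin{proof}
Let $a\colon V\to[0,1]$ have mean $\frac12$.
Then $2B(a)+2B(1-a)=p+B(2a-1)>\frac49$, while $B(1-a)\le\frac16$ by the Motzkin--Straus theorem.
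Thus $B(a)>\frac1{18}$.

Write $\mu=\mu(X)$.
If $\mu\ge\frac12$, the choice $a=\one_X/(2\mu)$ gives $B(X)>\frac29\mu^2\ge\frac19\mu$.
If $\mu<\frac12$, choose any $a\ge\one_X$.
Then $B(a)-B(X)\le\frac14-\mu^2\le\frac12-\mu$, so $B(X)>\mu-\frac49$.
Either bound implies the claim.
\end{proof}

\section{Cuts based on an edge}\label{sec:cuts}

With an edge $xy$ we associate the numbers
\[
c:=c_{xy},\quad \delta:=|d_x-d_y|,\quad w:=1-d_x-d_y+c,\quad \ell:=\frac{d_x+d_y}{2}-c-\frac13,\quad m:=c-\delta .
\]
Here $w$ is the measure of the set of vertices adjacent to neither $x$ nor $y$.
In the balanced complete tripartite graph, $\delta=w=\ell=0$.
In a critical graph,
\begin{equation}\label{room}
w-m=1-2\min(d_x,d_y)\le\tfrac19 .
\end{equation}

The function $\one_{N(x)}-\one_{N(y)}$ has imbalance $\delta$, which we correct on the common neighborhood.
The number $m$ is the room left after this correction.
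If it is positive, we use it to improve the cut, and if it is negative, we pay for the shortfall.
Accordingly, let
\[
\lambda:=\begin{cases}\frac12&\text{if }m\ge w/2,\\ m/w&\text{if }0\le m<w/2,\\ 0&\text{if }m<0,\end{cases}
\qquad\qquad r:=(-m)_+ .
\]

Now let $(v_1,v_2,v_3)$ be a triangle in a $K_4$-free graph.
Throughout, $\{i,j,k\}=\{1,2,3\}$, and $\sum_k$ has one term for each $k\in\{1,2,3\}$.
Put $g_k:=\one_{N(v_k)}$ and $d_k:=d_{v_k}$.
The symbols $c_k,w_k,\ell_k,\lambda_k,r_k$ refer to the edge $v_iv_j$ \emph{opposite} to $v_k$.
No vertex is adjacent to the whole triangle, so $V$ is partitioned into
\begin{itemize}
\item the three independent sets $C_k:=N(v_i)\cap N(v_j)$, of measure $c_k$;
\item the three sets $Z_k:=N(v_k)\setminus(N(v_i)\cup N(v_j))$, of measure $z_k:=d_k-c_i-c_j$;
\item the set $Z_0$ of vertices with no neighbor in the triangle, of measure $z_0$.
\end{itemize}
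Note that $w_k=z_k+z_0$.
Define
\[
\Gamma_k:=p+B(g_i-g_j)+2(d_i-d_j)(c_i-c_j)+(c_i-c_j)^2+\tfrac14\bigl(B(Z_k)+B(Z_0)\bigr).
\]

\begin{lemma}\label{lem:cuts}
In a critical graph, with $\eta:=\frac94s-\frac79$, we have
\[
\int_T\bigl(\Gamma_3-2\lambda_3^2z_3^2+\eta r_3\bigr)>\tfrac49t .
\]
\end{lemma}

\begin{proof}
Fix an edge $v_1v_2$ with $c>0$, and let $\Ex$ denote the average over $v_3\in C:=N(v_1)\cap N(v_2)$.
Since $t>0$, it suffices to prove that
\begin{equation}\label{one-edge}
\Ex\bigl(\Gamma_3-2\lambda^2z_3^2+\eta r\bigr)>\tfrac49 .
\end{equation}
By symmetry we may assume $d_1\ge d_2$.
Let $g:=g_1-g_2$ and $W:=V\setminus(N(v_1)\cup N(v_2))$.
We have $B(C)=0$ and $B(g,\one_C)=c\,\Ex(c_2-c_1)$, so for every real $\alpha$,
\begin{equation}\label{shift}
B\bigl(g-\tfrac\alpha c\one_C\bigr)=B(g)+2\alpha\,\Ex(c_1-c_2).
\end{equation}

\setcounter{case}{0}
\begin{case}
$m\ge0$.
\end{case}
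Let $\xi:=\one_W-\frac wc\one_C$.
As $g$ vanishes on $C\cup W$ and $\delta+\lambda w\le c$, both functions $g-\frac\delta c\one_C\pm\lambda\xi$ are fractional cuts.
Averaging \eqref{critical} over the two signs gives
\[
\tfrac49<p+B(g)+2\delta\,\Ex(c_1-c_2)+\lambda^2B(\xi).
\]
For each $v_3$ we have $W=Z_3\cup Z_0$, and thus $B(W)\le B(Z_3)+B(Z_0)+2z_3(w-z_3)$.
Also $B(\one_W,\one_C)=c\,\Ex z_3$.
Therefore
\[
B(\xi)=B(W)-2w\,\Ex z_3\le\Ex\bigl(B(Z_3)+B(Z_0)-2z_3^2\bigr),
\]
and \eqref{one-edge} follows from $\lambda^2\le\frac14$.

\begin{case}
$m<0$.
\end{case}
Let $N:=N(v_2)$, $L:=N(v_1)\setminus N$ and $d:=d_2$, so that $g-\one_C=\one_L-\one_N$.
We have $\mu(L)=d+r\le1-d\le\frac59$, and in particular $d\le\frac12$.
With $\theta:=d/(d+r)$, the function $\theta\one_L-\one_N$ is a fractional cut, so
\[
-\kappa<B(\theta\one_L-\one_N)=\theta B(g-\one_C)+(1-\theta)\bigl(B(N)-\theta B(L)\bigr).
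\]
Mantel's theorem gives $B(N)\le d^2/2$, and Lemma~\ref{lem:sets} gives $B(L)\ge(d+r)r$.
After dividing by $\theta$, we obtain
\[
\tfrac49<p+B(g-\one_C)-r^2+r\Bigl(\frac\kappa d+\frac d2\Bigr).
\]
The last bracket is at most $(s-\frac49)/d+d/2$.
This is convex in $d$, and comparing the endpoints of $[\frac49,\frac12]$ shows that for $s\ge\frac59$ its maximum is the value $\eta$ at $d=\frac49$.
Finally, \eqref{shift} with $\alpha=c=\delta-r$ gives
\[
B(g-\one_C)-r^2\le B(g)+\Ex\bigl(2\delta(c_1-c_2)+(c_1-c_2)^2\bigr).
\]
Since $\lambda=0$, this proves \eqref{one-edge}.
\end{proof}

\section{Averaging over triangles}\label{sec:average}

The next lemma is the core of the proof.
It holds in all $K_4$-free graphs, critical or not.
Put
\[
\Lambda:=\int_{\nE}c_{xy}(d_x-d_y)^2 .
\]

\begin{lemma}\label{lem:average}
Every $K_4$-free graph satisfies
\[
\int_T\Gamma_3\le\tfrac49t+\tfrac13\Lambda-\int_T\Bigl(\tfrac43(d_1-p)+4\ell_3^2+2\ell_3z_3\Bigr).
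\]
\end{lemma}

\begin{proof}
Fix a triangle.
Let $h:=g_1+g_2+g_3$, let $\chi$ be the indicator function of $C_1\cup C_2\cup C_3$, and for an edge $xy$ let $q:=\sum_kg_k(x)g_k(y)$.
Then
\begin{align*}
p+\tfrac13\sum_kB(g_i-g_j)&=\int_E\Bigl(1+q-\tfrac13h(x)h(y)\Bigr)\\
&=\int_E\Bigl(\tfrac43+(1-q)\bigl(\chi(x)+\chi(y)\bigr)+2q-\tfrac23\bigl(h(x)+h(y)\bigr)+\psi\Bigr),
\end{align*}
where
\[
\psi:=(1-q)\bigl(1-\chi(x)-\chi(y)\bigr)-\tfrac13\bigl(2-h(x)\bigr)\bigl(2-h(y)\bigr).
\]
On $C_1\cup C_2\cup C_3$ we have $h=2$, and every edge inside this set has $q=1$.
So $\psi$ vanishes on all edges that meet it.
On the remaining edges, $\psi=\frac23$ between $Z_i$ and $Z_j$, $\psi=\frac13$ between $Z_0$ and $Z_k$, and $\psi=-\frac13$ inside each of $Z_0,\dots,Z_3$.
Consequently,
\[
\int_E\psi\le\sum_k\bigl(\tfrac43z_iz_j+\tfrac23z_0z_k\bigr)-\tfrac13\bigl(B(Z_0)+\dots+B(Z_3)\bigr).
\]
The negative part absorbs the last terms of the $\Gamma_k$, and we arrive at
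\begin{equation}\label{local}
\begin{aligned}
\tfrac13\sum_k\Gamma_k\le\tfrac43p+\sum_k\Bigl(&2P_k+Q_k+\tfrac23(d_i-d_j)(c_i-c_j)\\
&+\tfrac13(c_i-c_j)^2+\tfrac43z_iz_j+\tfrac23z_0z_k\Bigr),
\end{aligned}
\end{equation}
where
\[
P_k:=\int_{C_k}(d_x-c_{xv_i}-c_{xv_j}),\qquad Q_k:=\int_{N(v_k)}\bigl(2c_{xv_k}-\tfrac43d_x\bigr).
\]

We now average $P_k$ and $Q_k$ over all triangles.
The integrand of $P_k$ is the value of $z_k$ for the triangle in which $x$ replaces $v_k$.
For a fixed edge $v_iv_j$, both $x$ and $v_k$ range over $C_k$, so
\begin{equation}\label{P}
\int_TP_k=\int_Tc_kz_k .
\end{equation}
For $Q_k$, fix a vertex $v$.
On $N:=N(v)$ define $\gamma(x):=c_{xv}$ and $\varphi(x):=2\gamma(x)-\frac43d_x$.
Then
\[
\int_N\gamma\cdot\int_N\varphi=d_v\int_N\gamma\varphi+\int_{x\in N}\int_{y\in N}R(x,y),
\]
where
\begin{align*}
R(x,y)&:=-\tfrac12\bigl(\gamma(x)-\gamma(y)\bigr)\bigl(\varphi(x)-\varphi(y)\bigr)\\
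&\phantom{:}=-\bigl(\gamma(x)-\gamma(y)\bigr)^2+\tfrac23\bigl(\gamma(x)-\gamma(y)\bigr)(d_x-d_y).
\end{align*}
For non-adjacent $x,y$ we use the bound $R(x,y)\le\frac19(d_x-d_y)^2$.
Adjacent pairs correspond to triangles with $(v_i,v_j,v_k)=(x,y,v)$, for which $\gamma(x)=c_j$ and $\gamma(y)=c_i$.
Since $\gamma(x)$ is the measure of the neighborhood of $x$ inside $N$, averaging over $v$ gives
\begin{equation}\label{Q}
\begin{aligned}
\int_TQ_k\le\tfrac19\Lambda+\int_T\Bigl(&d_k(c_i+c_j)-\tfrac23d_k(d_i+d_j)\\
&-(c_i-c_j)^2-\tfrac23(d_i-d_j)(c_i-c_j)\Bigr).
\end{aligned}
\end{equation}

By symmetry, \eqref{local}, \eqref{P} and \eqref{Q} imply $\int_T\Gamma_3\le\frac13\Lambda+\int_T(\frac43p+\Pi)$, where
\[
\Pi:=\sum_k\Bigl(2c_kz_k+d_k(c_i+c_j)-\tfrac43d_id_j-\tfrac23(c_i-c_j)^2+\tfrac43z_iz_j+\tfrac23z_0z_k\Bigr).
\]
The lemma therefore follows from the quadratic identity
\begin{equation}\label{identity}
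\Pi=\tfrac49-\tfrac13\sum_k\bigl(\tfrac43d_k+4\ell_k^2+2\ell_kz_k\bigr).
\end{equation}
To verify it, let a bar denote the mean over $k\in\{1,2,3\}$ and a prime the deviation from the mean.
Then
\[
\bar z=\bar d-2\bar c,\quad \bar\ell=\bar d-\bar c-\tfrac13,\quad z_0=-3\bar\ell,\quad z_k'=c_k'+d_k',\quad \ell_k'=-c_k'-\tfrac12d_k',
\]
and both sides of \eqref{identity} expand to $-4\bar c\bar\ell-\frac43\bar c-6\bar\ell\bar z-\frac13\sum_k\bigl(2(c_k')^2+c_k'd_k'\bigr)$.
\end{proof}

For a regular graph of degree at least $\frac n2$ the proof is already complete.
There $\Lambda=0$, $d_1=p$, $r=0$ and $\lambda=\frac12$, so Lemmas~\ref{lem:cuts} and~\ref{lem:average} would make the average of the nonnegative form $4\ell_3^2+2\ell_3z_3+\frac12z_3^2$ negative.

\section{Unequal degrees}\label{sec:degrees}

In general we must also control $\Lambda$ and $\int_T(d_1-p)$.
We reduce both to averages over edges.

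\begin{lemma}\label{lem:Lambda}
Every graph satisfies $\frac14\Lambda\le\frac13\sigma^2-\frac17\int_E\delta^2$.
\end{lemma}

\begin{proof}
Since $c_{xy}\le\min(d_x,d_y)$ and $(d_x-d_y)^2\le2(d_x-p)^2+2(d_y-p)^2$, we have
\[
\int_{\nE}\bigl(c_{xy}-\tfrac47\bigr)(d_x-d_y)^2\le4\int_V(1-d_x)\bigl(d_x-\tfrac47\bigr)_+(d_x-p)^2\le\tfrac9{49}\sigma^2 .
\]
By \eqref{variance}, it follows that $\Lambda+\frac47\int_E\delta^2\le(\frac87+\frac9{49})\sigma^2\le\frac43\sigma^2$.
\end{proof}

For a critical graph and an edge $xy$ of it, define
\[
\beta:=\tfrac23-s\in\bigl[0,\tfrac19\bigr],\qquad b:=\tfrac17-\tfrac9{16}\beta,\qquad u:=\frac{d_x+d_y}{2}-s .
\]

\begin{lemma}\label{lem:degrees}
A critical graph satisfies
\[
\int_T(d_1-p)-\tfrac14\Lambda\ge\int_E\bigl(\tfrac34u^2-u\ell+b\delta^2\bigr).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Lambda} and \eqref{variance}, the left-hand side is at least $\int_E(c-\frac13)(d_x-p)+\frac17\int_E\delta^2$.
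Let
\[
F:=c-\frac13+\frac{\beta s}{d_x}=u-\ell-\frac{\beta(d_x-s)}{d_x}.
\]
Then $\int_EF=t-\frac p3+\beta s$.
If $s\ne p$, then $s>p$ and $\beta s=\frac5{81}$, so $\int_EF\ge0$ by Lemma~\ref{lem:triangles}.
Hence $(s-p)\int_EF\ge0$ in all cases.
Using $\int_E(d_x-p)/d_x=0$ and then $d_x\ge\frac49$, we get
\begin{align*}
\int_E\bigl(c-\tfrac13\bigr)(d_x-p)&=\int_E(d_x-p)F\ge\int_E(d_x-s)F\\
&\ge\int_E\Bigl(u(u-\ell)-\tfrac94\beta\bigl(u^2+\tfrac14\delta^2\bigr)\Bigr),
\end{align*}
where in the last step we averaged the two orientations of each edge.
It remains to note that $\frac94\beta\le\frac14$.
\end{proof}

\section{General case}\label{sec:general}

For an edge of a critical graph and a number $z\in[0,w]$, put
\[
\Theta:=\tfrac34u^2-u\ell+c\bigl(3\ell^2+\tfrac32\ell z+\tfrac32\lambda^2z^2\bigr),\qquad \rho:=\bigl(\tfrac29-c\bigr)_+ .
\]
From $s\ge\frac59$ and $w\ge0$ we have
\begin{equation}\label{relations}
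\ell-u\ge\tfrac29-c\qquad\text{and}\qquad c\ge2u+\tfrac19 .
\end{equation}

\begin{lemma}\label{lem:Theta}
If $\ell\ge0$, then $\Theta\ge c\ell^2$.
If $\ell<0$, then $\Theta\ge\frac34\rho^2-\frac32c(\frac14-\lambda^2)w^2$.
\end{lemma}

\begin{proof}
Let $\ell\ge0$.
It suffices to show that $\frac34u^2-u\ell+2c\ell^2\ge0$.
This is clear if $u\le0$, and for $c\ge\frac16$ the form is positive semidefinite.
Otherwise \eqref{relations} gives $0<u<\frac1{36}$ and $2\ell\ge2u+\frac19$, so
\[
2c\ell\ge\bigl(2u+\tfrac19\bigr)^2=u+4\bigl(\tfrac1{36}-u\bigr)\bigl(\tfrac19-u\bigr)\ge u,
\]
which is again enough.

Let $\ell<0$.
Completing squares,
\[
\Theta=\tfrac34\bigl(\tfrac23\ell-u\bigr)^2+\tfrac32\bigl(c-\tfrac29\bigr)\ell^2+\tfrac32c\bigl(\ell+\tfrac z2\bigr)^2-\tfrac32c\bigl(\tfrac14-\lambda^2\bigr)z^2 .
\]
We claim that the first two terms add up to at least $\frac34\rho^2$.
This is clear if $c\ge\frac29$.
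If $c<\frac29$, then $\ell\ge\frac49-\frac29-\frac13=-\frac19$, and $\frac23\ell-u\ge\rho+\frac13|\ell|$ by \eqref{relations}.
So their sum is at least $\frac34\rho^2+\frac12\rho|\ell|-\frac32\rho\ell^2\ge\frac34\rho^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that the theorem is false, and take a critical graph given by Lemma~\ref{lem:critical}.
Lemmas~\ref{lem:cuts} and~\ref{lem:average} yield
\[
\int_T(d_1-p)-\tfrac14\Lambda+\int_T\bigl(3\ell_3^2+\tfrac32\ell_3z_3+\tfrac32\lambda_3^2z_3^2-\tfrac34\eta r_3\bigr)<0 .
\]
Apply Lemma~\ref{lem:degrees}, and group the triangles according to the edge $v_1v_2$.
Since $0\le z_3\le w_3$, there are an edge and a number $z\in[0,w]$ for which
\[
\Psi:=\Theta+b\delta^2-\tfrac34\eta cr<0 .
\]
We show that this is impossible.
The assumption $s\ge\frac59$ gives
\begin{equation}\label{constants}
b\ge\tfrac9{112}>\tfrac2{25}\qquad\text{and}\qquad \tfrac34\eta-4b=\tfrac{29}{84}-\tfrac9{16}s<\tfrac1{24}.
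\end{equation}
If $c=0$, or $m\ge w/2$, or both $m$ and $\ell$ are nonnegative, then $cr=0$, and $\Theta\ge0$ by Lemma~\ref{lem:Theta}.
So $c>0$, and two cases remain.

\setcounter{case}{0}
\begin{case}
$0\le m<w/2$ and $\ell<0$.
\end{case}
Here $r=0$ and $\lambda w=m$.
By \eqref{room} we have $w\le m+\frac19$, which implies $m<\frac19$ and
\[
\tfrac32\bigl(\tfrac14-\lambda^2\bigr)w^2\le\tfrac38\bigl(m+\tfrac19\bigr)^2-\tfrac32m^2=\tfrac1{162}-\tfrac98\bigl(m-\tfrac1{27}\bigr)^2 .
\]
Lemma~\ref{lem:Theta} and \eqref{constants} now give
\[
\Psi+\tfrac c{162}\ge\tfrac34\rho^2+\tfrac2{25}\delta^2+\tfrac98c\bigl(m-\tfrac1{27}\bigr)^2 .
\]
If $c\ge\frac13$, then $\delta=c-m\ge\frac23c$, and the middle term alone is at least $\frac8{675}c>\frac c{162}$.
If $c<\frac13$, we use $\rho+\delta+(m-\frac1{27})=\rho+c-\frac1{27}\ge\frac5{27}$.
By the Cauchy--Schwarz inequality, the right-hand side is at least
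\[
\frac{(5/27)^2}{\frac43+\frac{25}2+\frac8{9c}}\ge\Bigl(\frac5{27}\Bigr)^2\frac{2c}{11}>\frac c{162}.
\]
Either way $\Psi>0$.

\begin{case}
$m<0$.
\end{case}
Here $\lambda=0$ and $\delta^2=(c+r)^2=(c-r)^2+4cr$.
By \eqref{room} we have $w+r\le\frac19$ and $c\le\min(d_x,d_y)<\frac12$.
Lemma~\ref{lem:Theta} and \eqref{constants} give
\[
\frac\Psi c\ge\ell_+^2+\frac{2}{25c}(c-r)^2-\Bigl(\frac38w^2+\frac r{24}\Bigr).
\]
The last bracket is at most $\frac{w+r}{24}\le\frac1{216}$.
On the other hand, $2\ell+(c-r)=\frac13-w-r\ge\frac29$, so the Cauchy--Schwarz inequality gives
\[
\ell_+^2+\frac{2}{25c}(c-r)^2\ge\frac{(2/9)^2}{4+\frac{25}{2}c}\ge\frac{16}{3321}>\frac1{216}.
\]
Again $\Psi>0$.
This contradiction proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{pipage}
A.~A. Ageev and M.~I. Sviridenko,
Pipage rounding: a new method of constructing algorithms with proven performance guarantee,
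\emph{J. Comb. Optim.} 8 (2004), 307--328.

\bibitem{bbgk}
J.~Balogh, I.~Buczek, A.~Grzesik, and P.~Kuc,
Balanced bipartite distance of $K_4$-free graphs,
arXiv:2605.05346.

\bibitem{maxcuts}
J.~Balogh, F.~C. Clemen, and B.~Lidick\'y,
Max cuts in triangle-free graphs,
arXiv:2103.14179.

\bibitem{10problems}
J.~Balogh, F.~C. Clemen, and B.~Lidick\'y,
10 problems for partitions of triangle-free graphs,
arXiv:2203.15764.

\bibitem{erdos}
P.~Erd\H{o}s,
Problems and results in graph theory and combinatorial analysis,
in \emph{Proceedings of the Fifth British Combinatorial Conference}, Utilitas Math., 1976, 169--192.

\bibitem{efps}
P.~Erd\H{o}s, R.~Faudree, J.~Pach, and J.~Spencer,
How to make a graph bipartite,
\emph{J. Combin. Theory Ser. B} 45 (1988), 86--98.

\bibitem{liu-ma}
X.~Liu and J.~Ma,
Sparse halves in $K_4$-free graphs,
arXiv:2007.14623.

\bibitem{ms}
T.~S. Motzkin and E.~G. Straus,
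Maxima for graphs and a new proof of a theorem of Tur\'an,
\emph{Canad. J. Math.} 17 (1965), 533--540.

\bibitem{flags}
A.~A. Razborov,
Flag algebras,
\emph{J. Symbolic Logic} 72 (2007), 1239--1282.

\bibitem{razborov}
A.~A. Razborov,
More about sparse halves in triangle-free graphs,
\emph{Sb. Math.} 213 (2022), 109--128.

\bibitem{reiher}
C.~Reiher,
$K_4$-free graphs have sparse halves,
arXiv:2108.07297.

\bibitem{sudakov}
B.~Sudakov,
Making a $K_4$-free graph bipartite,
\emph{Combinatorica} 27 (2007), 509--518.

\end{thebibliography}

\end{document}
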